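\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\bbbr}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of the Trudinger inequality]
{A short proof of the Trudinger inequality for $M^{1,s}$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarado, Dughayshim and Haj\l{}asz recently showed that the lower bound
$\mu(B(x,r))\geq br^s$ implies the Trudinger inequality in $M^{1,s}$.
We give a short proof of their embedding theorem, in both its global and
its local form, for all $p,s>0$. The main observation is that the
inequality defining $M^{1,p}$ remains true, up to a factor of $9$, when
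the gradient is replaced by an average of its infima over concentric
balls. This bounds the function pointwise in terms of its gradient, and
each embedding reduces to estimating an integral in one variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a metric space with more than one point, and let $\mu$ be a
Borel measure on $X$ that gives finite and positive mass to every open
ball. We write $g\in D(u)$ if $g\geq0$ is measurable and there is a null
set $N$ such that
\begin{equation}
\label{eq:def}
|u(x)-u(y)|\leq d(x,y)\bigl(g(x)+g(y)\bigr),\qquad x,y\notin N.
\end{equation}
The Haj\l{}asz--Sobolev space $M^{1,p}(X)$, $0<p<\infty$, is the set of
those $u\in L^p(X)$ for which $D(u)\cap L^p(X)$ is nonempty.

A lower bound $\mu(B(x,r))\geq br^s$ is enough for a Sobolev embedding
theorem in these spaces; see \cite[Theorem~6]{H96} for bounded $X$, and
\cite[Theorem~8.7]{H03}, \cite[Theorem~6]{AGH} for local versions. When
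$p=s>1$, those results give integrability of $\exp(c|u|)$, whereas
Trudinger's Euclidean theorem \cite{T} suggests $\exp(c|u|^{s'})$, with
$s'=s/(s-1)$. For connected doubling spaces the stronger statement follows
from \cite[Theorem~6.1]{HK}. In general it was established by Alvarado,
Dughayshim and Haj\l{}asz \cite{ADH}.

The purpose of this note is to give a simpler proof of their result. We
begin with the global version, which is \cite[Theorem~1.1]{ADH} with more
explicit constants. Throughout, $s,b,p\in(0,\infty)$, and $p^*=sp/(s-p)$
when $p<s$.

\begin{theorem}
\label{T1}
Suppose that $X$ is bounded and that $\mu(B(x,r))\geq br^s$ whenever
$x\in X$ and $0<r\leq\diam X$. Then the following estimates hold for
$u\in M^{1,p}(X)$ and $g\in D(u)\cap L^p(X)$.
\begin{enumerate}
\item For $p<s$,
\begin{equation}
\label{eq:sob}
\inf_{\gamma\in\bbbr}\Vert u-\gamma\Vert_{p^*}
\leq C_{s,p}\,b^{-1/s}\Vert g\Vert_p .
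\end{equation}
When $p^*\geq1$, the same bound holds for $\Vert u-u_X\Vert_{p^*}$. When
$p\geq1$, both bounds hold with
\[
C_{s,p}=18\left(\frac{s-1}{s-p}\right)^{1/s'}.
\]
\item For $p=s>1$,
\[
\fint_X\exp\left[\left(\frac{b^{1/s}|u-u_X|}{36\Vert g\Vert_s}\right)^{s'}
\right]d\mu\leq4 .
\]
For $p=s\leq1$,
\[
\Vert u-u_X\Vert_\infty\leq\frac{18}{s}\,b^{-1/s}\Vert g\Vert_s .
\]
\item For $p>s$,
\[
\Vert u-u_X\Vert_\infty
\leq\frac{18p}{p-s}\,b^{-1/s}\mu(X)^{1/s-1/p}\Vert g\Vert_p .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{ADH} the constant in \eqref{eq:sob} for $p\geq1$ has
$64\cdot2^s$ in place of $18$. In the exponential inequalities, here and
below, the norm of $g$ is assumed to be positive.
\end{remark}

The same argument gives the local version, \cite[Theorem~1.4]{ADH}.

\begin{theorem}
\label{T2}
Let $B=B(z,R)$, $1<\sigma\leq2$ and $R_o>0$. Suppose that
$\mu(B(x,r))\geq br^s$ whenever $x\in B$ and $0<r\leq R_o$. Given
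$u\in M^{1,p}(\sigma B)$ and $g\in D(u)\cap L^p(\sigma B)$, put
\[
L=\min\{R_o,(\sigma-1)R\},\qquad
\kappa=b^{-1/p}L^{1-s/p}\Vert g\Vert_{L^p(\sigma B)} .
\]
\begin{enumerate}
\item For $p<s$,
\[
\inf_{\gamma\in\bbbr}\left(\fint_B|u-\gamma|^{p^*}d\mu\right)^{1/p^*}
\leq C_{s,p}\frac RL\,\kappa .
\]
When $p^*\geq1$, the same bound holds with $\gamma=u_B$. When $p\geq1$,
\begin{equation}
\label{eq:locsharp}
\left(\fint_B|u-u_B|^{p^*}d\mu\right)^{1/p^*}
\leq\left(36\frac RL+18\left(\frac{s-1}{s-p}\right)^{1/s'}\right)\kappa .
\end{equation}
\item For $p=s>1$,
\[
\fint_B\exp\left[\left(\frac LR\,\frac{|u-u_B|}{72\kappa}\right)^{s'}
\right]d\mu\leq4 .
\]
For $p=s\leq1$, after a change on a null set, $u$ is uniformly continuous
on $B$ and $\osc_Bu\leq C_s(R/L)\kappa$.
\item For $p>s$, after a change on a null set,
$\osc_Bu\leq C_{s,p}(R/L)\kappa$ and
\[
|u(x)-u(y)|\leq C_{s,p}\frac RL\,\kappa
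\left(\frac{d(x,y)}{L}\right)^{1-s/p},\qquad x,y\in B .
\]
\end{enumerate}
\end{theorem}

Both theorems follow from one observation, which involves no measure:
inequality \eqref{eq:def} implies
\begin{equation}
\label{eq:idea}
|u(x)-u(y)|\leq9\int_0^{d(x,y)}
\Bigl(\,\inf_{B(x,r)\setminus N}g+\inf_{B(y,r)\setminus N}g\Bigr)\,dr .
\end{equation}
The infimum of $g$ over a ball can exceed $t$ only if the ball fits inside
$\{g>t\}$. Under the hypothesis of Theorem~\ref{T1}, the contribution of
$x$ to the integral is therefore at most
\begin{equation}
\label{eq:idea2}
\int_0^{g(x)}\min\left\{d(x,y),
\left(\frac{\mu(\{g>t\})}{b}\right)^{1/s}\right\}dt .
\end{equation}
By H\"older's inequality, this grows at most like $(\log g(x))^{1/s'}$
when $p=s>1$. The exponential in the Trudinger inequality is thus
controlled pointwise by $g$ itself.

The proof in \cite{ADH} refines the method of \cite{H96,H03}. It selects a
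starting level, bounds the oscillation of $u$ on the sets $\{g\leq c2^k\}$
by induction on $k$, and sums over the layers between consecutive levels.
The local theorem then requires a different starting level, a proof that
certain chains of balls stay inside $\sigma B$, and a further two-point
estimate for the continuity statements. None of these steps is needed
here, because all our points are chosen in concentric balls whose radii
are fixed in advance.

We have not found \eqref{eq:idea} in the literature, but the other
ingredients have clear sources. Comparing the measure of a ball with that
of $\{g>t\}$ is the basic idea of \cite{H96}. The integral
\eqref{eq:idea2} is a continuous counterpart of a dyadic sum in
\cite{ADH}, and the use of H\"older's inequality with exponents $s,s'$ to
estimate it is taken from that paper. Telescoping along concentric balls
is standard with averages \cite{HK} and with medians \cite{HKT}; we use
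points where $g$ is nearly minimal instead, and this is why no doubling
condition is needed. Deducing embeddings from a pointwise bound follows
Hedberg \cite{Hed}, with $g$ in the role of the maximal function.

A different approach uses rearrangements. Mart\'in and Ortiz \cite{MO}
proved that $u^{**}(t)-u^*(t)\leq Ct^{1/s}g^{**}(t)$, and deduced a
critical estimate of Brezis--Wainger type with a lower order term, under
an additional doubling or continuity assumption on $\mu$. Mart\'in
\cite{M} obtained the rearrangement inequality without that assumption.
Both papers work with nonatomic measures of infinite total mass and a
lower bound for all radii, so their setting does not cover
Theorems~\ref{T1} and~\ref{T2}. No result from any of the papers above is
used in our proofs.

\subsection*{Notation}
Balls are open, and $\sigma B=B(z,\sigma R)$ if $B=B(z,R)$. The mean value
of $f$ over $A$ is $f_A=\fint_Af\,d\mu$, and
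$\osc_Af=\sup_{x,y\in A}|f(x)-f(y)|$. The symbol $\Vert\cdot\Vert_p$
stands for the (quasi-)norm of $L^p(X)$. Constants $C_s$ and $C_{s,p}$
depend only on their subscripts and need not be the same at each
occurrence.

\section{Pointwise estimates}

We first prove \eqref{eq:idea}.

\begin{lemma}
\label{L1}
Let $(Y,d)$ be a metric space, and let $u:Y\to\bbbr$ and
$g:Y\to[0,\infty)$ satisfy the inequality in \eqref{eq:def} for all
$x,y\in Y$. Put $h_x(r)=\inf\{g(w):w\in Y,\ d(x,w)<r\}$. Then
\[
|u(x)-u(y)|\leq9\int_0^{d(x,y)}\bigl(h_x(r)+h_y(r)\bigr)\,dr,
\qquad x,y\in Y.
\]
\end{lemma}

\begin{proof}
Let $x\neq y$, $\varepsilon>0$ and $r_j=2^{-j}d(x,y)$, $j\geq0$. Choose
$x_j\in Y$ with $d(x,x_j)<r_j$ and $g(x_j)\leq h_x(r_j)+\varepsilon$, and
choose $y_j$ in the same way for $y$. Since $h_x\leq g(x)$, we have
$|u(x)-u(x_j)|\leq r_j(2g(x)+\varepsilon)\to0$. Likewise $u(y_j)\to u(y)$.

In the sequence
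\[
\dots,\ x_2,\ x_1,\ x_0,\ y_0,\ y_1,\ y_2,\ \dots
\]
each of the points $x_j$, $y_j$ is within $3r_j$ of one of its two
neighbors and within $\frac32r_j$ of the other. Adding \eqref{eq:def} over
consecutive pairs gives
\[
|u(x)-u(y)|\leq\frac92\sum_{j=0}^\infty
r_j\bigl(h_x(r_j)+h_y(r_j)+2\varepsilon\bigr).
\]
As $h_x$ is nonincreasing,
$r_jh_x(r_j)\leq2\int_{r_{j+1}}^{r_j}h_x(r)\,dr$, and the same is true of
$h_y$. Sum over $j$ and let $\varepsilon\to0$.
\end{proof}

We now place the two theorems in a common setting. In Theorem~\ref{T1} let
$A=\Omega=X$ and $L=\diam X$. In Theorem~\ref{T2} let $A=B$ and
$\Omega=\sigma B$. In both cases
\[
B(x,r)\subset\Omega\quad\text{and}\quad\mu(B(x,r))\geq br^s
\qquad\text{for }x\in A,\ 0<r\leq L,
\]
and $bL^s\leq\mu(A)<\infty$, because $A$ is bounded and contains one of
these balls of radius $L$.

We enlarge $N$ so that $u$ and $g$ are finite on $\Omega\setminus N$. We
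may assume that $\kappa=b^{-1/p}L^{1-s/p}\Vert g\Vert_{L^p(\Omega)}$ is
positive, for otherwise $u$ is constant almost everywhere. All the
inequalities to be proved are invariant under the substitution
\[
(d,\ \mu,\ u,\ g)\ \longmapsto\
\Bigl(\frac dL,\ \frac{\mu}{bL^s},\ \frac u\kappa,\ \frac{Lg}{\kappa}\Bigr),
\]
in which radii are divided by $L$ and $b$ becomes $1$. Hence, for the rest
of the paper, we assume that
\[
b=L=\kappa=\Vert g\Vert_{L^p(\Omega)}=1 .
\]
In particular, $\mu(A)\geq1$. With $m(t)=\mu(\{x\in\Omega:g(x)>t\})$, we
have
\begin{equation}
\label{eq:m}
\fint_Ag^p\,d\mu\leq1,\qquad
\int_0^\infty m(t)t^{p-1}\,dt=\frac1p,\qquad
m(t)\leq t^{-p}.
\end{equation}
Define
\[
\Phi_\delta(\lambda)=\int_0^\lambda\min\{\delta,m(t)^{1/s}\}\,dt .
\]

\begin{lemma}
\label{L2}
If $x,y\in A\setminus N$ and $\delta=\min\{d(x,y),1\}$, then
\[
|u(x)-u(y)|\leq9\Phi_\delta(g(x))+9\Phi_\delta(g(y))
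+18\bigl(d(x,y)-\delta\bigr).
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{L1} with $Y=\Omega\setminus N$. Suppose that
$0<r\leq1$ and $0<t<h_x(r)$. Then $t<g(x)$. Moreover, $g>t$ almost
everywhere on $B(x,r)$, so $r^s\leq m(t)$. Thus the region under the graph
of $h_x$ over $(0,\delta]$ is contained in
\[
\bigl\{(r,t):\ 0<t<g(x),\ \ 0<r\leq\min\{\delta,m(t)^{1/s}\}\bigr\}.
\]
Comparing areas, we get $\int_0^\delta h_x(r)\,dr\leq\Phi_\delta(g(x))$.
For $r\geq1$ we have
$h_x(r)^p\leq h_x(1)^p\mu(B(x,1))\leq\int_\Omega g^p\,d\mu=1$, so
$\int_\delta^{d(x,y)}h_x(r)\,dr\leq d(x,y)-\delta$. The same two bounds
hold for $h_y$.
\end{proof}

The last lemma is the usual way to integrate a two-point inequality.

\begin{lemma}
\label{L3}
Let $F:A\setminus N\to[0,\infty)$ be measurable, and suppose that
$|u(x)-u(y)|\leq F(x)+F(y)$ for $x,y\in A\setminus N$. Then
\begin{equation}
\label{eq:q}
\inf_{\gamma\in\bbbr}\int_A|u-\gamma|^q\,d\mu\leq2^{q+1}\int_AF^q\,d\mu,
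\qquad q>0 .
\end{equation}
If $F\in L^1(A)$, then $u\in L^1(A)$, and every convex increasing
$\Psi:[0,\infty)\to[0,\infty)$ satisfies
\begin{equation}
\label{eq:psi}
\int_A\Psi(|u-u_A|)\,d\mu\leq\int_A\Psi(2F)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:q}, take $\gamma=u(y)$, where
$F(y)^q\leq\fint_AF^q\,d\mu$. If $F\in L^1(A)$, then fixing $y$ shows that
$u\in L^1(A)$, and averaging over $y$ gives $|u-u_A|\leq F+F_A$. Hence
$\Psi(|u-u_A|)\leq\frac12\Psi(2F)+\frac12\Psi(2F_A)$, and
\eqref{eq:psi} follows from Jensen's inequality.
\end{proof}

\section{Estimates on bounded spaces}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $\diam X=1$, Lemma~\ref{L2} shows that Lemma~\ref{L3} applies with
$F=9\Phi_1(g)$. It remains to bound $\Phi_1$, using \eqref{eq:m}. For
$s>1$, H\"older's inequality gives
\begin{equation}
\label{eq:holder}
\int_a^\lambda m(t)^{1/s}\,dt
\leq p^{-1/s}\left(\int_a^\lambda t^{-\frac{p-1}{s-1}}\,dt\right)^{1/s'},
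\qquad 0\leq a<\lambda .
\end{equation}
For $p\leq s\leq1$, we have
$m(t)^{1/s}=m(t)\,m(t)^{1/s-1}\leq m(t)t^{p-1}\,t^{1-p/s}$, and so
\begin{equation}
\label{eq:small}
\int_0^\lambda m(t)^{1/s}\,dt\leq\frac1p\,\lambda^{1-p/s},
\qquad\lambda>0 .
\end{equation}

\medskip
\noindent{\sc The subcritical case $p<s$.}
Note that $1-p/s=p/p^*$. By \eqref{eq:holder} with $a=0$, or by
\eqref{eq:small},
\begin{equation}
\label{eq:sub}
\Phi_1(g)\leq Kg^{p/p^*},\qquad
K=\begin{cases}
p^{-1/s}\left(\frac{s-1}{s-p}\right)^{1/s'}&\text{if }s>1,\\[2pt]
1/p&\text{if }s\leq1 .
\end{cases}
\end{equation}
Thus $\Vert F\Vert_{p^*}\leq9K$, and \eqref{eq:q} gives \eqref{eq:sob}. If
$p^*\geq1$, then \eqref{eq:psi} with $\Psi(t)=t^{p^*}$ gives
$\Vert u-u_X\Vert_{p^*}\leq18K$. For $p\geq1$ this yields the stated
constant, because then $p^*>1$ and $p^{-1/s}\leq1$.

\medskip
\noindent{\sc The critical case $p=s>1$.}
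By \eqref{eq:holder} with $a=1$, we have
$\Phi_1(\lambda)\leq1+(\log\lambda)^{1/s'}$ for $\lambda>1$. Therefore
\begin{equation}
\label{eq:crit}
\Phi_1(g)\leq\Phi_1(e+g)\leq2\bigl(\log(e+g)\bigr)^{1/s'}.
\end{equation}
For $\Psi(t)=\exp\bigl((t/36)^{s'}\bigr)$, this says that
$\Psi(2F)\leq e+g$. Since $F\leq9g$ is integrable, \eqref{eq:psi} and
\eqref{eq:m} give
\[
\fint_X\Psi(|u-u_X|)\,d\mu\leq e+\fint_Xg\,d\mu\leq e+1<4 .
\]

\medskip
\noindent{\sc The critical case $p=s\leq1$.}
By \eqref{eq:small}, $F\leq9/s$. Hence $\Vert u-u_X\Vert_\infty\leq18/s$.

\medskip
\noindent{\sc The supercritical case $p>s$.}
For all $\delta,\lambda>0$,
\begin{equation}
\label{eq:super}
\Phi_\delta(\lambda)\leq\int_0^\infty\min\{\delta,t^{-p/s}\}\,dt
=\frac{p}{p-s}\,\delta^{1-s/p}.
\end{equation}
Hence $\Vert u-u_X\Vert_\infty\leq18p/(p-s)$. This suffices, because
$\mu(X)\geq1$.
\end{proof}

\section{Estimates on balls}

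\begin{proof}[Proof of Theorem~\ref{T2}]
The bounds \eqref{eq:holder}--\eqref{eq:super} used only \eqref{eq:m}, so
they remain valid. We have $R\geq L=1$ and $\diam B\leq2R$. By
Lemma~\ref{L2}, Lemma~\ref{L3} now applies with
\[
F=9\Phi_1(g)+18R .
\]

\medskip
\noindent{\sc The subcritical case $p<s$.}
By \eqref{eq:sub} and \eqref{eq:m},
$\fint_BF^{p^*}d\mu\leq C_{s,p}R^{p^*}$, and \eqref{eq:q} gives the first
claim. If $p^*\geq1$, then \eqref{eq:psi} and Minkowski's inequality give
\[
\left(\fint_B|u-u_B|^{p^*}d\mu\right)^{1/p^*}\leq18K+36R,
\]
which contains the other two claims, including \eqref{eq:locsharp}.

\medskip
\noindent{\sc The critical case $p=s>1$.}
By \eqref{eq:crit}, $F\leq36R(\log(e+g))^{1/s'}$. Thus
$\Psi(t)=\exp\bigl((t/(72R))^{s'}\bigr)$ satisfies $\Psi(2F)\leq e+g$, and
\eqref{eq:psi} gives $\fint_B\Psi(|u-u_B|)\,d\mu\leq e+1<4$.

\medskip
\noindent{\sc The remaining cases $p=s\leq1$ and $p>s$.}
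By \eqref{eq:small} or \eqref{eq:super}, $F\leq C_{s,p}R$, which bounds
the oscillation of $u$ on $B\setminus N$. Put
\[
\omega(\delta)=\int_0^\infty\min\{\delta,m(t)^{1/s}\}\,dt .
\]
Lemma~\ref{L2} gives
\begin{equation}
\label{eq:mod}
|u(x)-u(y)|\leq18\,\omega(d(x,y))+18\,d(x,y),\qquad x,y\in B\setminus N .
\end{equation}
If $p=s\leq1$, then $\int_0^\infty m(t)^{1/s}\,dt\leq1/s$ by
\eqref{eq:small}, so $\omega(\delta)\to0$ as $\delta\to0$ by dominated
convergence. If $p>s$, then $\omega(\delta)\leq\frac{p}{p-s}\delta^{1-s/p}$
by \eqref{eq:super}, and $d(x,y)\leq2R\,d(x,y)^{1-s/p}$, so \eqref{eq:mod}
implies the required H\"older estimate on $B\setminus N$.

In both cases $u$ is uniformly continuous on $B\setminus N$. This set is
dense in $B$, since balls have positive measure. The continuous extension
of $u$ to $B$ is the desired representative, and it satisfies the same
estimates.
\end{proof}

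\end{document}
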